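\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[The minimal genus of homologically fibered knots]
{The minimal genus of homologically fibered knots in closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homology cylinder, homologically fibered knot, linking form,
Seifert form, open book, binary quadratic form}

\begin{abstract}
A link in a closed oriented 3-manifold $X$ is homologically fibered if it
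bounds a surface whose complement is a homology cylinder. The minimal genus
$\hc(X)$ of such knots, introduced by Sakasai, has been computed only for
special classes of linking forms. We determine it for every $X$. More
generally, we decide which surfaces of positive genus embed in $X$ with a
homology cylinder as complement. The answer depends only on $H_1(X)$ and a
determinant of the linking form, except for genus one knots in rational
homology spheres. For these we find a further obstruction, which comes from
quadratic reciprocity, and we obtain a complete criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every closed oriented 3-manifold contains a fibered knot (see Myers
\cite{myers}), but the smallest genus of such a knot is rarely known.
Already among lens spaces, Morimoto \cite{morimoto} found examples
containing no fibered knot of genus one.

Homology cylinders, which originate in the work of Goussarov \cite{gou} and
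Habiro \cite{habiro}, lead to a homological version of this question. Goda
and Sakasai \cite{gs} showed that the complement of a Seifert surface in
$S^3$ is a homology cylinder exactly when its Seifert matrix is unimodular,
and they called the boundary of such a surface a {\it homologically fibered
link}. They also produced examples by modifying the bands of a surface while
controlling the matrix. The notion makes sense in any closed oriented
3-manifold $X$. Sakasai \cite{sakasai} introduced the minimal genus $\hc(X)$
of homologically fibered knots in $X$ and showed that it depends only on
$H_1(X)$ and the torsion linking form. This left the problem of computing
$\hc(X)$ from these data. Apart from the case where $H_1(X)$ is torsion-free,
the results known to us are the following:
\begin{itemize}
\item Nozaki \cite{nozaki} proved that $\hc(X)=1$ for every lens space,
by means of the Chebotarev density theorem and binary quadratic forms, and
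he treated manifolds whose torsion subgroup is cyclic;
\item Sekino \cite{sekino1} solved the corresponding problem for planar
surfaces in lens spaces; and
\item Sekino \cite{sekino2} translated the general problem into a
Diophantine equation, and computed $\hc(X)$ when the linking form is one of
the standard generators of the semigroup of linking forms.
\end{itemize}
Since $\hc$ is not additive under connected sum, its values on generators
do not determine it.

In this paper, we compute $\hc(X)$ for all $X$ (Theorem \ref{thm:hc}). Let
$d$ be the minimal number of generators of $H_1(X)$. Then $\hc(X)=(d+1)/2$
if $d$ is odd. If $d$ is even, then $\hc(X)$ is $d/2$ or $d/2+1$, and we give
an explicit test to distinguish the two cases.

Our starting point is the criterion of Goda and Sakasai, which we transfer
to $X$ in Section \ref{sec:seifert}. The problem becomes that of lifting the
linking form to a rational matrix with prescribed skew-symmetric part and
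prescribed determinant. In Section \ref{sec:general} we solve it for links
of positive genus with any number of components, leaving aside only genus
one knots in rational homology spheres (Theorem \ref{thm:general}). The main
observation is that a change of basis on the surface lets one off-diagonal
entry of the matrix vary independently of all the others. This makes the
equation linear.

No such change of basis is available in the remaining case, which occupies
Section \ref{sec:one}. There the equation may be solvable modulo every
integer and still have no integral solution. Theorem \ref{thm:one} describes
exactly when this happens; it requires one of $|H_1(X)|\pm4$ to be a perfect
square. For example, $L(3,1)\,\#\,L(84,5)$ contains no homologically fibered
knot of genus one for this reason. In Section \ref{sec:hc} we combine the two
theorems, and we deduce which homology groups and linking forms occur for
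manifolds with a fibered knot of a given genus.


\section{Homology cylinders and Seifert forms in closed 3-manifolds}
\label{sec:seifert}

We begin with the basic definitions and the translation into algebra.
Throughout, $X$ is a closed connected oriented 3-manifold and homology has
integer coefficients. We write $H_1(X)\cong\Z^r\oplus T$ with $T$ finite. The
minimal number of generators of $T$ is denoted by $t$, so that $d=r+t$.

Let $\Sigma_{g,n}$ denote the compact connected oriented surface of genus $g$
whose boundary has $n\ge1$ components. For an embedded copy $R\subset X$ of
$\Sigma_{g,n}$, let $M$ be the closure of the complement of a product
neighborhood $R\times[-1,1]$. Pushing $R$ to $R\times\{\pm1\}$ gives
embeddings $i_\pm:R\to\partial M$. We write $x^\pm$ for $i_\pm(x)$.

\begin{definition}
The triple $(M,i_+,i_-)$ is a {\it homology cylinder} if both
$i_\pm:H_*(R)\to H_*(M)$ are isomorphisms. In this case we call $\partial R$ a
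{\it homologically fibered link of type $(g,n)$}. The least $g$ for which $X$
contains one of type $(g,1)$ is denoted by $\hc(X)$.
\end{definition}

\begin{example}
A fibered link is homologically fibered, since $M$ is then a product. The
complement of a disk is a homology cylinder if and only if $X$ is an integral
homology sphere. Thus $\hc(X)=0$ if and only if $d=0$.
\end{example}

Two disjoint 1-cycles $x,y$ representing elements of $T$ have a linking number
$\lk(x,y)=(C\cdot y)/j\in\Q$, where $j\neq0$ and $\partial C=jx$. It is
symmetric, and its reduction modulo $\Z$ is the nonsingular {\it linking form}
$\lambda:T\times T\to\Q/\Z$. For $R$ as above, let $f:H_1(R)\to H_1(X)$ be
induced by the inclusion and put $L=f^{-1}(T)$. This is a direct summand of
$H_1(R)$. The {\it Seifert form} of $R$ is
\[S_R:L\times L\longrightarrow\Q,\qquad S_R(x,y)=\lk(x^+,y).\]
We fix the sign of the intersection form of $R$ so that
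\begin{equation}\label{eq:skew}
\lk(z^+-z^-,y)=z\cdot y\qquad(z\in H_1(R),\ y\in L).
\end{equation}
Since $S_R(y,x)=\lk(x^-,y)$, we have $S_R(x,y)-S_R(y,x)=x\cdot y$. Determinants
of forms on $L$ are taken in a basis of $L$, and equal $1$ if $L=0$.

\begin{proposition}\label{prop:algebra}
The manifold $X$ contains a homologically fibered link of type $(g,n)$ if and
only if there are an epimorphism $f:H_1(\Sigma_{g,n})\to H_1(X)$ and a bilinear
form $S:L\times L\to\Q$ on $L=f^{-1}(T)$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $S(x,y)\equiv\lambda(f(x),f(y)) \pmod{\Z}$ for all $x,y\in L$;
\item $S(x,y)-S(y,x)=x\cdot y$ for all $x,y\in L$; and
\item $|T|\det S=\pm1$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $X=S^3$, condition (iii) is the criterion of \cite[Section 3]{gs}, where it
is traced back to Crowell and Trotter. Other reductions to Diophantine
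equations appear in \cite{nozaki} for lens spaces and in \cite{sekino2} in
general. We include a proof of the form that we use.
\end{remark}

\begin{lemma}\label{lem:criterion}
The complement of $R\subset X$ is a homology cylinder if and only if $f$ is
surjective and $|T|\det S_R=\pm1$.
\end{lemma}

\begin{proof}
Excision and duality give $H_j(X,M)\cong H^{3-j}(R)$. Hence $M$ is connected
and $H_1(M)\to H_1(X)$ is onto, so the surjectivity of $f$ is necessary. We
assume it from now on.

The map $H_3(X)\to H_3(X,M)$ is an isomorphism. The map $H_2(X)\to H_2(X,M)$ is
identified with $f^*:H^1(X)\to H^1(R)$, which is injective and has the
annihilator of $L$ as its image. Therefore $H_j(M)=0$ for $j\ge2$, and we have
an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow L^*\longrightarrow H_1(M)\longrightarrow H_1(X)
\longrightarrow0,\qquad L^*=\operatorname{Hom}(L,\Z).
\end{equation}
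Here a cycle $z$ in $M$ which bounds in $X$ corresponds to $y\mapsto\lk(z,y)$.

Put $K=\operatorname{Ker}f$, a subgroup of index $|T|$ in $L$. The map
$i_+:H_1(R)\to H_1(M)$ covers the identity of $H_1(X)$. So it is an isomorphism
if and only if its restriction $K\to L^*$, $x\mapsto S_R(x,\cdot\,)$, is one.
The determinant of this restriction is $\pm|T|\det S_R$. The same argument
applies to $i_-$ with the transpose of $S_R$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:algebra}$]
Necessity follows from Lemma \ref{lem:criterion}. Conversely, let $f$ and $S$ be
given. Regard $\Sigma_{g,n}$ as a disk with bands. By running the bands along
suitable loops of $X$, we obtain an embedded surface $R$ which induces $f$. By
(i) and (ii), the form $S-S_R$ is integral and symmetric. It extends to an
integral symmetric form on $H_1(R)$, because $L$ is a direct summand.

Let $\{\theta_i\}$ be the basis of $H^1(R)$ dual to the bands. A full twist of
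the $i$-th band adds the restriction of $\pm\theta_i\otimes\theta_i$ to $S_R$.
Passing the $i$-th band through the $j$-th adds that of
$\pm(\theta_i\otimes\theta_j+\theta_j\otimes\theta_i)$. Both signs are
available, and $f$ is unchanged. After finitely many such moves we have
$S_R=S$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{remark}
For $g=0$ the form $S$ is symmetric. Proposition \ref{prop:algebra} then asks
for an integral lattice of rank $n-1-r$ with discriminant bilinear form
$\lambda$. This is a classical existence problem, treated by Nikulin
\cite{nikulin}. We therefore concentrate on $g\ge1$.
\end{remark}


\section{Determinants of linking forms and links of positive genus}
\label{sec:general}

For $k\ge\max\{t,1\}$, a {\it basis of length $k$} of $T$ is a sequence
$x_1,\dots,x_k$ such that
$T=\langle x_1\rangle\oplus\cdots\oplus\langle x_k\rangle$ and the orders $a_i$
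of the $x_i$ satisfy $a_1\mid a_2\mid\cdots\mid a_k$. The $a_i$ depend only on
$T$ and $k$, and $a_1=1$ exactly when $k>t$. A {\it lift} for this basis is a
rational matrix $S=(S_{ij})$, not necessarily symmetric, with
$S_{ij}\equiv\lambda(x_i,x_j)\pmod\Z$. The matrix $P=(a_iS_{ij})$ is integral.
We denote by $D_i$ its principal minor on the indices $i,\dots,k$, and put
$D_{k+1}=1$. In particular,
\[D_1=|T|\det S.\]

\begin{lemma}\label{lem:det}
\begin{itemize}
\item[$(1)$] Let $p$ be a prime dividing $a_i$. If $\lambda$ is nonsingular on
the $p$-primary part of $T_i=\langle x_i,\dots,x_k\rangle$, then $p\nmid D_i$.
\item[$(2)$] The residue of $D_1$ modulo $a_1$ is a unit and is independent of
the lift. Up to squares of units, it is independent of the basis of length $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The submatrix of $P$ on the indices $i,\dots,k$ represents the adjoint
homomorphism $T_i\to\operatorname{Hom}(T_i,\Q/\Z)$ with respect to
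$x_i,\dots,x_k$ and the dual generators. After tensoring with $\Z/p$, these
generators become bases and the homomorphism becomes an isomorphism.

(2) By (1), $D_1$ is prime to $a_1$. The matrix $P$ modulo $a_1$ does not depend
on the lift. If an integral matrix $Q$ expresses another basis in terms of the
$x_i$, then $Q^{\mathsf T}SQ$ is a lift for that basis. This multiplies $D_1$ by
$(\det Q)^2$, which must again be prime to $a_1$.
\end{proof}

\begin{definition}
Suppose $T\neq0$ and take $k=t$. The {\it determinant} $\delta(X)$ is the class
of $D_1$ in $(\Z/a_1)^\times$ modulo squares.
\end{definition}

Thus $\delta(X)=\pm1$ means that $D_1$ or $-D_1$ is a square modulo the smallest
invariant factor of $T$. This determinant is a familiar invariant. Together with
a refinement modulo $2a_1$, which we shall meet in Section \ref{sec:one}, it
is used by Birman, Johnson and Putman \cite{bjp} in their study of Heegaard
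splittings. We can now state our first main result.

\begin{theorem}\label{thm:general}
Let $g,n\ge1$ and $m=2g+n-1$. Assume that $m\ge3$ or $r\ge1$. Then $X$ contains
a homologically fibered link of type $(g,n)$ if and only if one of the following
holds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $m>d$;
\item $m=d$ and $T=0$;
\item $m=d$, $T\neq0$ and $\delta(X)=\pm1$.
\end{enumerate}
\end{theorem}

For the proof we use a special kind of basis. By Wall \cite{wall}, each
$p$-primary part of $T$ is an orthogonal direct sum of subgroups isomorphic to
$\Z/p^j$ or $(\Z/p^j)^2$. List their generators so that the orders do not
decrease and the two generators of a summand of rank two are adjacent. Put zeros
in front to get a list of length $k$. Adding these lists termwise over all $p$
gives a basis of length $k$, which we call {\it adapted}. Every lift for an
adapted basis has the following property, for $1\le i<k$ and any prime $p$:
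\begin{equation}\label{eq:adapted}
p\mid a_{i+1}\ \text{ and }\ p\mid D_{i+1}\quad\Longrightarrow\quad
p\mid a_i\ \text{ and }\ p\nmid D_i.
\end{equation}
Indeed, by Lemma \ref{lem:det} (1) the $p$-primary part of $T_{i+1}$ is not a sum
of the chosen orthogonal summands. So the positions $i$ and $i+1$ carry the two
generators of one summand. Then $p\mid a_i$ and the $p$-primary part of $T_i$ is
such a sum, so the same lemma gives $p\nmid D_i$.

\begin{lemma}\label{lem:coprime}
Let $J$ be an integral skew-symmetric $k\times k$ matrix. An adapted basis of
length $k$ has a lift $S$ such that $S-S^{\mathsf T}=J$ and
$\gcd(D_i,D_{i+1})=1$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Start with the sum of a symmetric lift and the upper triangular part of $J$.
For $i=k,k-1,\dots,1$ in turn, we add an integral symmetric matrix supported on
the entries $(i,i)$, $(i,i+1)$, $(i+1,i)$ so as to achieve
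\begin{itemize}
\item[$(*)_i$] $D_i\ne0$, $\gcd(D_i,D_{i+1})=1$, and every common prime factor of
$D_i$ and $2|T|$ divides $a_i$.
\end{itemize}
This step does not affect $D_j$ for $j>i$.

First suppose $i<k$ and consider the off-diagonal entries. The Desnanot--Jacobi
identity for the submatrix of $P$ on the indices $i,\dots,k$ gives
\begin{equation}\label{eq:jacobi}
D_iD_{i+2}\equiv-c_ic_i'\pmod{D_{i+1}}.
\end{equation}
Here $c_i$ is the minor of this submatrix obtained by deleting row $i$ and column
$i+1$, and $c_i'$ is obtained by deleting row $i+1$ and column $i$. Adding
$\xi\in\Z$ to both $S_{i,i+1}$ and $S_{i+1,i}$ replaces $c_ic_i'$ by
\[(c_i+a_{i+1}D_{i+2}\,\xi)(c_i'+a_iD_{i+2}\,\xi).\]
Let $p$ be one of the finitely many prime factors of $D_{i+1}$. If $p\nmid2|T|$,
then both coefficients of $\xi$ are units modulo $p$ by $(*)_{i+1}$. As $p\ge3$,
the product is nonzero modulo $p$ for some $\xi$. By the Chinese remainder
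theorem a single $\xi$ works for all these primes, and then $p\nmid D_i$ by
\eqref{eq:jacobi}. If $p\mid2|T|$, then $p\mid a_{i+1}$ by $(*)_{i+1}$, so
\eqref{eq:adapted} gives $p\mid a_i$ and $p\nmid D_i$.

Thus $\gcd(D_i,D_{i+1})=1$, and a prime factor of $2|T|$ which does not divide
$a_i$ does not divide $D_{i+1}$. Both statements are trivially true for $i=k$.
Now adding $\xi\in\Z$ to $S_{ii}$ replaces $D_i$ by $D_i+a_iD_{i+1}\xi$. We can
therefore make $D_i$ nonzero and prime to all prime factors of $2|T|$ not
dividing $a_i$, while preserving its residue modulo $D_{i+1}$. This gives
$(*)_i$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:general}$]
Put $k=m-r$. Suppose that $f$ and $S$ are as in Proposition \ref{prop:algebra}.
Since $f$ is surjective, $m\ge d$ and $L$ has rank $k$. If $m=d$ and $T\ne0$,
then $k=t$. By the Smith normal form, $L$ has a basis which $f$ maps to a basis
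of $T$. The matrix of $S$ is a lift for it with $D_1=\pm1$. Hence
$\delta(X)=\pm1$.

Conversely, assume (i), (ii) or (iii), so that $k\ge t$. If $k=0$, any
isomorphism $f$ satisfies Proposition \ref{prop:algebra}. Let $k\ge1$ and take an
adapted basis $x_1,\dots,x_k$. We may assume that
\begin{equation}\label{eq:residue}
D_1\equiv\varepsilon\pmod{a_1}
\end{equation}
for a sign $\varepsilon$ and all lifts. This is vacuous if $k>t$. If $k=t$, we
achieve it by multiplying $x_1$ by an integer $u$ prime to $a_1$, which keeps the
basis adapted and multiplies the residue of $D_1$ by $u^2$.

We claim that there are a lift $S$ with $D_1=\varepsilon$ and a basis
$e_1,\dots,e_m$ of $H_1(\Sigma_{g,n})$ such that
\begin{equation}\label{eq:match}
S_{ij}-S_{ji}=e_i\cdot e_j\qquad(1\le i,j\le k).
\end{equation}
For $k=1$, take $S_{11}=\varepsilon/a_1$ and any basis. Let $k\ge2$. Our
assumption gives $m\ge3$. Since $g\ge1$, we can choose the basis so that
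\[e_2\cdot e_3=1,\qquad e_j\cdot e_3=0\quad(j\ne2).\]
Take the lift given by Lemma \ref{lem:coprime} for
$J=(e_i\cdot e_j)_{1\le i,j\le k}$. Both $D_1$ and $D_3$ are prime to $D_2$, so
\eqref{eq:jacobi} shows that $\gcd(D_2,c_1)=1$. Add integers $\xi$ to $S_{11}$
and $\eta$ to $S_{12}$, and leave $S_{21}$ as it is. Expanding along the first
row, we see that $D_1$ is replaced by
\[D_1+a_1(\xi D_2-\eta c_1).\]
By \eqref{eq:residue}, this equals $\varepsilon$ for suitable $\xi$ and $\eta$.
Finally, replace $e_1$ by $e_1-\eta e_3$. This increases $e_1\cdot e_2$ by $\eta$
and preserves every other $e_i\cdot e_j$ with $i<j$. So \eqref{eq:match} holds
again, and the claim is proved.

Define $f$ by $f(e_i)=x_i$ for $i\le k$, and by sending $e_{k+1},\dots,e_m$ to a
basis of a complement of $T$ in $H_1(X)$. Then $f$ is onto, $L$ is spanned by
$e_1,\dots,e_k$, and $S$ satisfies the conditions of Proposition
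\ref{prop:algebra}.
\end{proof}

\begin{example}\label{ex:five}
We orient $L(p,q)$ so that a generator has self-linking $q/p$. For
$X=L(5,1)\,\#\,L(5,2)$, the procedure above yields the lift
\[S=\begin{pmatrix}-2&-7&0\\ 1&1/5&2\\ 0&1&-3/5\end{pmatrix},
\qquad 25\det S=1,\]
for a basis with orders $1,5,5$. It is the Seifert matrix of a homologically
fibered link of type $(1,2)$ in $X$.
\end{example}


\section{Genus one knots in rational homology spheres}\label{sec:one}

For $g\ge1$, Theorem \ref{thm:general} omits only the case $(g,n)=(1,1)$ and
$r=0$. A knot of this type can exist only if $t\le2$. So in this section we
assume
\[H_1(X)=T\cong\Z/a\oplus\Z/aq,\qquad N=|T|=a^2q,\]
with $a,q\ge1$. For a basis $x_1,x_2$ of length two, choose integers
$\alpha,\beta,\gamma$ with
\begin{equation}\label{eq:abc}
\lambda(x_1,x_1)=\frac{\alpha}{a},\qquad\lambda(x_1,x_2)=\frac{\beta}{a},\qquad
\lambda(x_2,x_2)=\frac{\gamma}{aq}.
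\end{equation}
The lifts with $S_{12}-S_{21}=1$ are the matrices
\[\begin{pmatrix}\alpha/a&\beta/a+1\\ \beta/a&\gamma/(aq)\end{pmatrix}\]
given by all such choices. By Proposition \ref{prop:algebra} and the Smith normal
form, $X$ contains a homologically fibered knot of genus one if and only if
\begin{equation}\label{eq:main}
\alpha\gamma-q\beta(\beta+a)=\varepsilon
\end{equation}
holds for some sign $\varepsilon$, some basis and some $\alpha,\beta,\gamma$ as
in \eqref{eq:abc}.

We need a few invariants of $\lambda$. Put $\kappa=2$ if $aq$ is even and
$aq\,\lambda(x,x)\in\Z/aq$ is even for all $x\in T$, and put $\kappa=1$
otherwise. If $\kappa=2$, then
\begin{equation}\label{eq:parity}
a,\ \alpha,\ \gamma\ \text{ are even},\qquad q,\ \beta\ \text{ are odd}.
\end{equation}
Indeed, $\gamma$ is even, and if $q$ were even then $(aq/2)x_2$ would pair
trivially with all of $T$. So $q$ is odd and $a,\alpha$ are even. Finally $\beta$
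is odd since $\alpha\gamma-q\beta^2$ is prime to $a$ by Lemma \ref{lem:det}.

Let $\delta_1(X)$ be the class of the left-hand side of \eqref{eq:main} in
$(\Z/\kappa a)^\times$ modulo squares; it is well defined by Lemma
\ref{lem:refined} below. Put $b=aq/\kappa$, so that $q\mid b\mid N$. Define
\[\varphi:T\longrightarrow\Z/b,\quad\varphi(x)=b\,\lambda(x,x),\qquad
U=\varphi(T)\cap(\Z/b)^\times.\]

Recall that the character of a quadratic field of discriminant $\mathfrak d$ is a
primitive Dirichlet character modulo $|\mathfrak d|$. Its value at an odd prime
$\ell\nmid\mathfrak d$ is the Legendre symbol $(\mathfrak d/\ell)$, and its value
at $-1$ is the sign of $\mathfrak d$.

\begin{definition}
A sign $\varepsilon=\pm1$ is {\it admissible} if $\delta_1(X)=\varepsilon$. It is
{\it exceptional} if all of the following hold:
\begin{itemize}
\item[(E1)] $N-4\varepsilon=s^2$ for a positive integer $s$;
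\item[(E2)] the discriminant of $\Q(\sqrt N)$ divides $b$, and the character
$\chi$ of this field equals $-1$ on all of $U$; and
\item[(E3)] $\chi(p)=1$ for every prime $p$ which divides $s$ but not $b$.
\end{itemize}
\end{definition}

Under (E1) the number $N$ is not a square, so $\Q(\sqrt N)=\Q(\sqrt q)$ is a real
quadratic field. Our second main result is the following.

\begin{theorem}\label{thm:one}
The manifold $X$ contains a homologically fibered knot of genus one if and only
if some sign is admissible and not exceptional.
\end{theorem}

\begin{remark}
The use of binary quadratic forms and auxiliary primes in this problem is due to
Nozaki \cite{nozaki}, whose theorem is the case $a=1$. No obstruction appears in
that case. The obstruction for exceptional signs comes from the relation among
Gauss's genus characters. See Colliot-Th\'el\`ene and Xu \cite{cx} for the
interpretation of such relations as Brauer--Manin obstructions.
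\end{remark}

We prepare three lemmas.

\begin{lemma}\label{lem:refined}
For a fixed basis, the residue of $\alpha\gamma-q\beta(\beta+a)$ modulo
$\kappa a$ is a unit which does not depend on the choices in \eqref{eq:abc}. A
change of basis multiplies it by the square of a unit. Replacing $x_1$ by $ux_1$
with $u$ prime to $a$ multiplies it by $u^2$.
\end{lemma}

\begin{proof}
For $\kappa=1$ this is contained in Lemma \ref{lem:det} and its proof. Let
$\kappa=2$. By \eqref{eq:parity}, the residue is that of
$(\alpha\gamma-q\beta^2)+a$ modulo $2a$, and it is unchanged when
$\alpha,\beta,\gamma$ are changed by multiples of $a,a,aq$ respectively. The
number $\alpha\gamma-q\beta^2$ is $D_1$ for a symmetric lift. As in Lemma
\ref{lem:det}, a change of basis multiplies it by $(\det Q)^2$, where $\det Q$ is
prime to $a$ and hence odd. Since $(\det Q)^2a\equiv a\pmod{2a}$, the assertions
follow.
\end{proof}

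\begin{lemma}\label{lem:unit}
The set $U$ is not empty. Each of its elements is $\varphi(x_2)$ for some basis
$x_1,x_2$.
\end{lemma}

\begin{proof}
For any basis we have
$\varphi(vx_1+wx_2)=(q\alpha v^2+2q\beta vw+\gamma w^2)/\kappa$. No prime factor
$p$ of $b$ divides all three coefficients of this form. For odd $p$, the element
$(aq/p)x_2$ would otherwise pair trivially with $T$. For $p=2$, use the
definition of $\kappa$ if $\kappa=1$, and \eqref{eq:parity} if $\kappa=2$. So
$\varphi$ is nonzero modulo $p$ at one of $x_1$, $x_2$, $x_1+x_2$. The Chinese
remainder theorem gives $U\neq\emptyset$.

Let $\varphi(x)\in U$. An element of maximal order generates a direct summand,
so it suffices to arrange that $x$ has order $aq$. Its order is divisible by
$b$, which settles the case $\kappa=1$. If $\kappa=2$, the 2-primary part of $T$
is $(\Z/2^j)^2$ with $j\ge1$. For $j\ge2$ the value $\varphi(x)$ is odd, so
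$x\notin2T$ and the 2-primary component of $x$ has order $2^j$. For $j=1$ the
number $b$ is odd, and we may replace that component by a nonzero one without
changing $\varphi(x)$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $\varepsilon$ be a sign which is not exceptional, and put
$\Delta=q(N-4\varepsilon)$. Then there are $u\in U$, an integer $h$ and a prime
$\ell\nmid2Nh$ such that
\begin{itemize}
\item[$(1)$] $h=1$, or $h$ is a prime which divides $N-4\varepsilon$ but not $b$;
\item[$(2)$] $\pm h\ell\equiv u\pmod b$ for one of the signs; and
\item[$(3)$] $\Delta$ is a square modulo $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case below we specify a reduced residue class for $\ell$, and Dirichlet's
theorem supplies arbitrarily large primes in it. Unless otherwise stated, $h=1$
and $u\in U$ is arbitrary.

If $\Delta$ is a perfect square, possibly zero, take $\ell\equiv u\pmod b$.
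Otherwise let $\mathfrak d$ and $\psi$ be the discriminant and the character of
$\Q(\sqrt\Delta)$. If $\mathfrak d\nmid b$, then by primitivity $\psi$ is
nontrivial on the kernel of $(\Z/b|\mathfrak d|)^\times\to(\Z/b)^\times$. So $u$
has a preimage on which $\psi=1$, and we take $\ell$ in this class. If
$\mathfrak d\mid b$ and $\Delta<0$, then $\psi(-1)=-1$, and we take $\ell$ in
whichever of the classes $\pm u$ has $\psi=1$.

It remains to consider the case $\mathfrak d\mid b$ and $\Delta>0$. We show that
(E1) holds. An odd prime factor of $N-4\varepsilon$ does not divide $N$, so it
divides neither $q$ nor $\mathfrak d$. It therefore occurs in $N-4\varepsilon$ to
an even power, and $N-4\varepsilon$ is $s^2$ or $2s^2$ with $s>0$. Suppose it is
$2s^2$. Then $N\equiv4\pmod8$ or $N\equiv2\pmod4$. In the first case $2$ occurs in
$q$ to an even power, and hence in $\Delta$ to an odd power, so
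$8\mid\mathfrak d$. In the second case $a$ and $s$ are odd, and
\[\Delta=(q/2)(2s)^2,\qquad q/2\equiv N/2=s^2+2\varepsilon\equiv3\pmod4,\]
so $4\mid\mathfrak d$. Both cases contradict $\mathfrak d\mid b\mid N$.

Thus (E1) holds, and $\psi=\chi$. If $\chi(u)=1$ for some $u\in U$, take
$\ell\equiv u\pmod b$. If not, then (E2) holds, so (E3) fails. This gives a prime
$h\mid s$ with $h\nmid b$ and $\chi(h)=-1$. We take $\ell\equiv uh^{-1}\pmod b$,
for which $\chi(\ell)=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:one}$]
Suppose that \eqref{eq:main} holds. Then $\varepsilon$ is admissible. Assume that
it is also exceptional. The binary quadratic form
\[G(v,w)=\bigl(q\alpha v^2+q(2\beta+a)vw+\gamma w^2\bigr)/\kappa\]
has integer coefficients and satisfies $G(v,w)\equiv\varphi(vx_1+wx_2)\pmod b$.
By \eqref{eq:main}, its discriminant is
\[\bigl(q^2(2\beta+a)^2-4q\alpha\gamma\bigr)/\kappa^2
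=q(N-4\varepsilon)/\kappa^2=qs^2/\kappa^2.\]
Let $h$ be the greatest common divisor of the coefficients of $G$. It is prime to
$b$ because $U\neq\emptyset$. Since $h^2\mid qs^2$ and $q\mid b$, all its prime
factors divide $s$. So $\chi(h)=1$ by (E3).

The primitive form $G/h$ takes a value $u$ prime to $2bs$ at a pair of coprime
integers (see \cite[Section 2]{cox}). After a unimodular change of variables, $u$
is its leading coefficient. Hence its discriminant $qs^2/(\kappa h)^2$ is a
square modulo $|u|$. It follows that $\chi(\ell)=1$ for every prime factor
$\ell$ of $u$. As $\chi(-1)=1$, we get $\chi(hu)=1$. But $hu$ is a value of $G$
prime to $b$, so its residue belongs to $U$. This contradicts (E2).

Conversely, let $\varepsilon$ be admissible and not exceptional. Take $u,h,\ell$
from Lemma \ref{lem:prime}, and a basis with $\varphi(x_2)=u$ from Lemma
\ref{lem:unit}. In \eqref{eq:abc} we may then choose $\gamma=\pm\kappa h\ell$. By
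Lemma \ref{lem:refined}, after multiplying $x_1$ by a unit, the congruence
\begin{equation}\label{eq:cong}
\alpha\gamma-q\beta(\beta+a)\equiv\varepsilon
\end{equation}
holds modulo $\kappa a$ for all choices of $\alpha$ and $\beta$. It suffices to
change $\beta$ by a multiple of $a$ so that \eqref{eq:cong} holds modulo
$|a\gamma|=\kappa ah\ell$. For then a change of $\alpha$ by a multiple of $a$
gives \eqref{eq:main}.

Let $p=\ell$, or $p=h$ if $h$ is an odd prime. Then $p\nmid2aq$, and modulo $p$
the congruence reads $q\beta^2+qa\beta+\varepsilon\equiv0$. The discriminant of
this polynomial is $\Delta$, which is a square modulo $\ell$ and is divisible by
$h$. So there is a root modulo $p$. If $h\ne2$, the Chinese remainder theorem
finishes the proof.

If $h=2$, then $N$ is even and $b$ is odd. Hence $\kappa=2$ and
$a\equiv2\pmod4$, and the modulus is $8\cdot(a/2)\cdot\ell$. We already have
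\eqref{eq:cong} modulo $4$. Replacing $\beta$ by $\beta+a$ changes its left-hand
side by $-2aq(\beta+a)$, which is congruent to $4$ modulo $8$ by
\eqref{eq:parity}. So \eqref{eq:cong} can be achieved modulo $8$ as well, and we
conclude as before.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $T$ be cyclic, so that $a=\kappa=1$ and both signs are admissible. The
numbers $N-4$ and $N+4$ are both squares only for $N=5$. In that case
$\varepsilon=-1$ gives $s=3$ and $\chi(3)=-1$, so (E3) fails. Hence $X$ always
contains a homologically fibered knot of genus one. This recovers Nozaki's
theorem.
\end{example}

\begin{example}\label{ex:hasse}
Let $j\ge4$ with $j\equiv1\pmod3$, and put $q=(4^j-4)/9$. Then
$q/4\equiv3\pmod4$, so the discriminant of $\Q(\sqrt q)$ divides $q$. Choose
$\gamma$ prime to $3q$ with $\chi(\gamma)=-1$, choose $\alpha$ with
$\alpha\gamma\equiv-1\pmod3$, and consider
\[X=L(3,\alpha)\,\#\,L(3q,\gamma).\]
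For $j=4$ we may take $X=L(3,1)\,\#\,L(84,5)$.

Here $a=3$, $\kappa=1$ and $b=3q$, and the only admissible sign is $-1$. We have
$N+4=(2^j)^2$, which is (E1). Every element of $U$ has the form
$q\alpha v^2+\gamma w^2$, which gives (E2). Condition (E3) is vacuous. Thus $X$
contains no homologically fibered knot of genus one. Nevertheless,
\eqref{eq:main} is solvable modulo any positive integer $e$: choose the
representative $\gamma$ prime to $e$, and take $\beta=0$ and
$\alpha\equiv-\gamma^{-1}\pmod{3e}$.
\end{example}


\section{The minimal genus and linking forms of open books}\label{sec:hc}

The preceding two sections together give the value of $\hc(X)$.

\begin{theorem}\label{thm:hc}
Let $X$ be a closed connected oriented $3$-manifold, and let $d=r+t$ be the
minimal number of generators of $H_1(X)\cong\Z^r\oplus T$.
\begin{itemize}
\item[$(1)$] If $d$ is odd, then $\hc(X)=(d+1)/2$.
\item[$(2)$] If $d$ is even, then $\hc(X)=d/2$ in the following three cases, and
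$\hc(X)=d/2+1$ in all others:
\begin{itemize}
\item[(a)] $T=0$;
\item[(b)] $T\ne0$, $(r,t)\ne(0,2)$ and $\delta(X)=\pm1$;
\item[(c)] $(r,t)=(0,2)$, and some sign is admissible and not exceptional.
\end{itemize}
\end{itemize}
Moreover, $X$ contains a homologically fibered knot of every genus $g\ge\hc(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:algebra}, a homologically fibered knot of genus $g$ can
exist only if $2g\ge d$. If $2g>d$, one exists by Theorem \ref{thm:general}, or by
Example \ref{ex:cyclic} when $g=1$ and $r=0$. Let $2g=d$. For $d=0$ we take a
disk. For $d>0$, existence is decided by Theorem \ref{thm:one} if $(r,t)=(0,2)$,
and by Theorem \ref{thm:general} otherwise.
\end{proof}

The genus of a fibered knot in $X$ is at least $\hc(X)$. The next corollary, a
variant of Sakasai's invariance theorem, shows that Theorem \ref{thm:hc} gives
the best bound obtainable from $H_1(X)$ and $\lambda$.

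\begin{corollary}
There is a closed oriented $3$-manifold which has the same first homology and
linking form as $X$ and contains a fibered knot of genus $g$ if and only if $g$ is
at least the number given in Theorem $\ref{thm:hc}$.
\end{corollary}

\begin{proof}
Necessity is immediate from Theorem \ref{thm:hc}. For $g\ge\hc(X)$, take a surface
$R\cong\Sigma_{g,1}$ in $X$ whose complement $M$ is a homology cylinder. Put
$\sigma=i_+^{-1}\circ i_-\in\operatorname{Aut}H_1(R)$. By \eqref{eq:skew}, the
class $z^+-z^-=i_+((1-\sigma)z)$ corresponds in \eqref{eq:exact} to the functional
$y\mapsto z\cdot y$. These functionals exhaust $L^*$, because the intersection
form of $R$ is unimodular and $L$ is a direct summand. Therefore
\[\operatorname{Ker}f=(1-\sigma)H_1(R),\qquad
S_R((1-\sigma)z,y)=z\cdot y\quad(y\in L).\]
As $\operatorname{Ker}f$ has finite index in $L$, the automorphism $\sigma$
determines both $H_1(X)$ and $\lambda$. It preserves the intersection form by
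\cite[Proposition 2.3]{gs}, so it is induced by a diffeomorphism of $R$ fixing the
boundary. Hence there is an open book with page $R$ which gives the same $\sigma$.
Its total space is the required manifold.
\end{proof}

\begin{example}
Let $X=L(p_1,q_1)\,\#\cdots\#\,L(p_t,q_t)$ with $1<p_1\mid p_2\mid\cdots\mid p_t$.
Then $\delta(X)$ is the class of $q_1\cdots q_t$. For odd $t$ we have
$\hc(X)=(t+1)/2$. For even $t\ge4$, we have $\hc(X)=t/2$ if one of
$\pm q_1\cdots q_t$ is a square modulo $p_1$, and $\hc(X)=t/2+1$ if neither is.
Example \ref{ex:hasse} shows that this rule fails for $t=2$.

The manifold $X=L(5,1)\,\#\,L(5,2)$ of Example \ref{ex:five} has no admissible
sign, whereas $\delta(X\,\#\,X)=1$. Hence $\hc(X\,\#\,X)=\hc(X)=2$.
\end{example}


\begin{thebibliography}{99}

\bibitem{bjp} J.~S.~Birman, D.~Johnson and A.~Putman,
{\it Symplectic Heegaard splittings and linked abelian groups},
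Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008), 135--220.

\bibitem{cx} J.-L.~Colliot-Th\'el\`ene and F.~Xu,
{\it Brauer--Manin obstruction for integral points of homogeneous spaces and
representation by integral quadratic forms},
Compos. Math. 145 (2009), 309--363.

\bibitem{cox} D.~A.~Cox,
{\it Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{gs} H.~Goda and T.~Sakasai,
{\it Homology cylinders and sutured manifolds for homologically fibered knots},
Tokyo J. Math. 36 (2013), 85--111; arXiv:0807.4034.

\bibitem{gou} M.~Goussarov,
{\it Finite type invariants and $n$-equivalence of $3$-manifolds},
C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 517--522.

\bibitem{habiro} K.~Habiro,
{\it Claspers and finite type invariants of links},
Geom. Topol. 4 (2000), 1--83.

\bibitem{morimoto} K.~Morimoto,
{\it Genus one fibered knots in lens spaces},
J. Math. Soc. Japan 41 (1989), 81--96.

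\bibitem{myers} R.~Myers,
{\it Open book decompositions of $3$-manifolds},
Proc. Amer. Math. Soc. 72 (1978), 397--402.

\bibitem{nikulin} V.~V.~Nikulin,
{\it Integral symmetric bilinear forms and some of their applications},
Math. USSR-Izv. 14 (1980), 103--167.

\bibitem{nozaki} Y.~Nozaki,
{\it Every lens space contains a genus one homologically fibered knot},
Illinois J. Math. 62 (2018), 99--111.

\bibitem{sakasai} T.~Sakasai,
{\it Johnson--Morita theory in mapping class groups and monoids of homology
cobordisms of surfaces}, Winter Braids Lect. Notes 3 (2016).

\bibitem{sekino1} N.~Sekino,
{\it Lens spaces which are realizable as closures of homology cobordisms over
planar surfaces}, Illinois J. Math. 64 (2020).

\bibitem{sekino2} N.~Sekino,
{\it The existence of homologically fibered links and solutions of some
equations}, preprint (2021).

\bibitem{wall} C.~T.~C.~Wall,
{\it Quadratic forms on finite groups, and related topics},
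Topology 2 (1963), 281--298.

\end{thebibliography}

\end{document}
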